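\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\action}{\mathcal{A}}
\newcommand{\elli}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Morse index of colliding solutions to the $N$-body problem
without asymptotic estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Barutello and
  Secchi: a colliding solution of the $\al$-homogeneous $N$-body problem
  has infinite collision Morse index when its limiting central
  configuration satisfies a spectral inequality. The proof covers total
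  and partial collisions and every $\al\in(0,2)$. It replaces the
  Sundman--Sperling estimates and the blow-up of the collision by the
  energy relation and a rotation in configuration space.
\end{abstract}

\section{Introduction}

The motion of $N\ge2$ positive masses $m_1,\dots,m_N$ in $\R^d$, $d\ge2$,
attracting each other through a potential of degree $-\al$, is governed by
\begin{equation}\label{eq:newton}
 m_i\ddot x_i=\frac{\partial U_N}{\partial x_i}(x),\qquad
 U_N(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|^{\al}},\qquad 0<\al<2 .
\end{equation}
These are the Euler--Lagrange equations of
\[
 \action_N(x)=\int_0^1\Big(\frac12\sum_i m_i|\dot x_i|^2+U_N(x)\Big)\,dt .
\]
Since $\al<2$, the action does not exclude collisions, and one would like
to detect them through the Morse index.

Barutello and Secchi \cite[Theorem 4.3]{BS} proved that the index is
infinite when the shape of the colliding bodies tends to a central
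configuration at which the constrained Hessian of the potential has a
sufficiently negative eigenvalue. Their index counts only variations that
preserve the size of the colliding cluster. Their proof uses coordinates
of McGehee type, and rests on the asymptotic estimates of Sundman and
Sperling \cite{Su,Sp}, quoted in \cite[Proposition 3.7]{BS}. Later,
Barutello, Hu, Portaluri and Terracini \cite{BHPT} showed that the
threshold is sharp for total collisions. In the Newtonian case $\al=1$,
Hu, Ou and Yu \cite{HOY} studied the growth of the index by symplectic
methods; see also \cite{MMS} for the instability of parabolic motions.
The most direct treatment known to us is that of Hu, Portaluri and Wu
\cite[Theorem A]{HPW}, for $\al=1$ and unconstrained variations, which
includes partial collisions. There the radial collision law turns the
second variation into a form with an inverse-square coefficient, to which
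Hardy's inequality applies. The index theorems of \cite{BHPT,HOY,HPW}
contain more than the infiniteness of the index, but they too start from
the Sundman--Sperling estimates. We also mention \cite[Theorem D]{HPW}, a
non-asymptotic bound for collision-free four-body orbits near an Euler
triple, which is close in spirit to this note.

We show that the theorem of \cite{BS} does not depend on those estimates.
Two observations replace them. First, if the cluster is varied by a
rotation of its configuration space through a small angle $f(t)$, the
second variation is at most
\[
 \int_0^1\big(r^2\dot f^2-\nu r^{-\al}f^2\big)\,dt ,
\]
where $r$ is the size of the cluster and $\nu>0$. No velocity of the orbit
appears in this expression. Second, the expression is increasing in $r$.
We therefore need only an upper bound for $r$, and the energy relation
gives one with the sharp constant. The individual devices are classical.
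Varying a path by time-dependent isometries is the usual way of proving
Noether's theorem, and the bound on $r$ is the easy half of Sundman's law.
Our final test function is the standard one for the sharpness of Hardy's
inequality \cite{HLP}, and plays the same role as the test functions of
\cite{BS}.

Sections 2 and 3 contain the notation and the variational setting. The
theorem is stated and proved in Section 4, and Section 5 illustrates the
construction on three collinear bodies. No result from the literature is
used in the proofs.

\section{Preliminaries}

Let $\bk\subset\{1,\dots,N\}$ have at least two elements. On the space
\[
 X=\Big\{y=(y_i)_{i\in\bk}:\ y_i\in\R^d,\ \sum_{i\in\bk}m_iy_i=0\Big\}
\]
we use the mass product $\langle y,z\rangle=\sum_{i\in\bk}m_i\,y_i\cdot z_i$.
All norms, gradients and eigenvalues on $X$ refer to this product. We write
\[
 U(y)=\sum_{i,j\in\bk,\ i<j}\frac{m_im_j}{|y_i-y_j|^\al},\qquad
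 \elli=\{s\in X:\ |s|=1,\ s_i\ne s_j\text{ for }i\ne j\}.
\]
A \emph{central configuration} is a critical point of $U_{|\elli}$. For
$s\in\elli$ and $v\perp s$, the Hessian $\nabla^2U_{|\elli}(s)(v,v)$ is the
second derivative of $U$ along the great circle leaving $s$ with velocity
$v$. By homogeneity,
\begin{equation}\label{eq:hess}
 \nabla^2U_{|\elli}(s)(v,v)=\nabla^2U(s)(v,v)+\al U(s)|v|^2 .
\end{equation}

\section{The variational setting}

We work with the class of solutions introduced in \cite{BS}.

\begin{definition}
A \emph{one-collision solution} is a path $x\in C([0,1],\R^{Nd})$ with
$\action_N(x)<+\infty$ which is a collision-free solution of
\eqref{eq:newton} on $[0,1)$ and has a collision at $t=1$. A
\emph{colliding cluster} is a maximal set $\bk$ of two or more bodies
occupying the same point at $t=1$.
\end{definition}

Fix such an $x$ and $\bk$; other clusters may collide at the same time.
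Let $c(t)$ be the center of mass of the bodies in $\bk$, and put
\[
 y=(x_i-c)_{i\in\bk}\in X,\qquad r=|y|,\qquad s=y/r\in\elli .
\]
These functions are smooth on $(0,1)$, and $r(t)\to0$ as $t\to1$. We say
that $x$ is \emph{asymptotic to the central configuration} $s_0$ if
$s(t)\to s_0$ as $t\to1$. (For $\al=1$ such a limit always exists, by a
recent theorem of Wang and Yu \cite{WY}.)

If $c$ and the bodies outside $\bk$ are held fixed, then $\action_N$
equals, up to a constant,
\[
 \action(y)=\int_0^1\Big(\frac12|\dot y|^2+U(y)+W(t,y)\Big)\,dt,\qquad
 W(t,y)=\sum_{i\in\bk,\ j\notin\bk}\frac{m_im_j}{|c(t)+y_i-x_j(t)|^\al}.
\]
For a total collision $W=0$. In general, the denominators in $W$ are
continuous and positive on $[0,1]$ along the solution. Hence, with
derivatives of $W$ taken in $y$,
\begin{equation}\label{eq:motion}
 \ddot y=\nabla U(y)+\nabla W(t,y),\qquad
 \nabla W(t,y(t))\text{ and }\nabla^2W(t,y(t))\text{ are bounded.}
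\end{equation}

An \emph{angular variation} is a field $v\in C_0^\infty((0,1),X)$ with
$v(t)\perp s(t)$ for all $t$. Let $y_\eps$ be any smooth family of paths,
equal to $y$ outside a fixed compact subset of $(0,1)$, with $y_0=y$ and
$\partial_\eps y_\eps|_{\eps=0}=rv$. Then
\begin{equation}\label{eq:Q}
 Q(v):=\frac{d^2}{d\eps^2}\Big|_{\eps=0}\action(y_\eps)
 =\int_0^1\Big(\Big|\frac{d(rv)}{dt}\Big|^2
   +\nabla^2(U+W)(rv,rv)\Big)\,dt ,
\end{equation}
because the terms containing $\partial_\eps^2y_\eps$ cancel after an
integration by parts, by \eqref{eq:motion}. Thus $Q$ does not depend on the
choice of the family. Taking $y_\eps=r(s+\eps v)/|s+\eps v|$ shows that $Q$
is the second derivative $\partial^2\action/\partial s^2$ of \cite{BS}. The
time variable used there depends on $r$ alone, so it is the same for all
paths of this family and has no effect on the index.

\begin{lemma}\label{lem:energy}
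If $x$ is asymptotic to $s_0$, then $r^\al|\dot y|^2\to2U(s_0)$ as $t\to1$.
\end{lemma}

\begin{proof}
By \eqref{eq:motion}, the energy $h=\frac12|\dot y|^2-U(y)$ satisfies
$\dot h=\langle\nabla W,\dot y\rangle$. This is integrable, since the action
is finite. So $h$ is bounded, and
$r^\al|\dot y|^2=2U(s)+2r^\al h\to2U(s_0)$.
\end{proof}

\section{Colliding motions with infinite Morse index}

\begin{definition}[{\cite[Definition 4.2]{BS}}]\label{def:index}
The \emph{collision Morse index} of $x$ is the supremum of the dimensions of
the spaces of angular variations on which $Q$ is negative definite.
\end{definition}

The threshold in the theorem comes from the following scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $x$ be asymptotic to $s_0$ and let $\nu>\frac{(2-\al)^2}{8}U(s_0)$. For
every $t_0\in(0,1)$ there is a real function $f\in C_0^\infty((t_0,1))$ such
that
\begin{equation}\label{eq:scalar}
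 \int_0^1\big(r^2\dot f^2-\nu r^{-\al}f^2\big)\,dt<0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $B>U(s_0)$ with $\nu>\frac{(2-\al)^2}{8}B$, and set
\[
 K=\Big(1+\frac\al2\Big)\sqrt{2B},\qquad \gamma=\frac{2-\al}{2(2+\al)},
 \qquad\text{so that}\quad K^2\gamma^2=\frac{(2-\al)^2}{8}B<\nu .
\]
Since $|\dot r|\le|\dot y|$, Lemma \ref{lem:energy} gives
$|\frac{d}{dt}r^{1+\al/2}|\le K$ on $(t_0,1)$, after increasing $t_0$ if
necessary. As $r(1)=0$, we get $r^{1+\al/2}\le K(1-t)$, that is,
\[
 r^2\le\big(K(1-t)\big)^{2\gamma+1},\qquad
 r^{-\al}\ge\big(K(1-t)\big)^{2\gamma-1}.
\]
Put $u=-\log(1-t)$ and $f=(1-t)^{-\gamma}\varphi(u)$, with $\varphi$ smooth
and compactly supported in $u>-\log(1-t_0)$. By the last two inequalities,
the integral in \eqref{eq:scalar} is at most
\[
 K^{2\gamma+1}\int\Big((\varphi'+\gamma\varphi)^2-\frac{\nu}{K^2}\varphi^2\Big)du
 =K^{2\gamma+1}\int\big(\varphi'^2-\omega^2\varphi^2\big)\,du ,
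\]
where $\omega^2=\nu/K^2-\gamma^2>0$. Take $\varphi(u)=\psi(u/L)$ with
$0\ne\psi\in C_0^\infty((1,2))$. For large $L$ the support condition holds,
and the last integral equals
$L^{-1}\int\psi'^2-\omega^2L\int\psi^2<0$.
\end{proof}

\begin{theorem}[Barutello--Secchi]\label{th:main}
Let $x$ be a one-collision solution asymptotic to a central configuration
$s_0$, and let $\mu_1$ be the smallest eigenvalue of
$\nabla^2U_{|\elli}(s_0)$. If
\begin{equation}\label{eq:BS}
 \mu_1<-\frac{(2-\al)^2}{8}\,U(s_0),
\end{equation}
then the collision Morse index of $x$ is infinite.
\end{theorem}

\begin{proof}
Let $\xi\perp s_0$ be a unit eigenvector for $\mu_1$, and define
$J\colon X\to X$ by
\[
 Jz=\langle z,s_0\rangle\,\xi-\langle z,\xi\rangle\,s_0 .
\]
Then $J$ is skew-symmetric, $|Jz|\le|z|$, and $e^{\theta J}$ is the rotation
through the angle $\theta$ in the plane of $s_0$ and $\xi$. For
$f\in C_0^\infty((0,1))$, the field $fJs$ is an angular variation, and we
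may compute $Q(fJs)$ along the family
\[
 y_\eps(t)=e^{\eps f(t)J}\,y(t).
\]
Rotations are isometries, so $|\dot y_\eps|^2=|\dot y+\eps\dot fJy|^2$.
Therefore
\[
 Q(fJs)=\int_0^1\Big(|Jy|^2\dot f^2
 +f^2\,\frac{d^2}{d\theta^2}\Big|_{\theta=0}
   \big[r^{-\al}U(e^{\theta J}s)+W(t,e^{\theta J}y)\big]\Big)\,dt .
\]
The second derivative of $U(e^{\theta J}s)$ at $\theta=0$ is a continuous
function of $s$. At $s_0$ it equals $\mu_1$, because
$e^{\theta J}s_0=\cos\theta\,s_0+\sin\theta\,\xi$ is a great circle. The
second derivative of the $W$ term is bounded, by \eqref{eq:motion}. Hence
the coefficient of $f^2$ is $r^{-\al}(\mu_1+o(1))$ as $t\to1$.

By \eqref{eq:BS} we can fix $\nu$ with
$\frac{(2-\al)^2}{8}U(s_0)<\nu<-\mu_1$. For all $t_0$ close to $1$ we then
have
\begin{equation}\label{eq:key}
 Q(fJs)\le\int_0^1\big(r^2\dot f^2-\nu r^{-\al}f^2\big)\,dt
 \qquad\text{for all }f\in C_0^\infty((t_0,1)).
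\end{equation}
Applying Lemma \ref{lem:scalar} repeatedly, each time beyond the support of
the previous function, we obtain $f_1,f_2,\dots$ with disjoint supports and
$Q(f_nJs)<0$. By \eqref{eq:Q},
$Q(\sum a_nf_nJs)=\sum a_n^2\,Q(f_nJs)$ for every finite linear combination.
So $Q$ is negative definite on a space of infinite dimension.
\end{proof}

This completes the proof of the theorem. For a literal comparison with
\cite{BS} we add one point. The expression displayed for
$\partial^2\action/\partial s^2$ in \cite[Lemma 4.1]{BS}, written in the time
$t$, is
\[
 \widetilde Q(v)=\int_0^1\Big(r^2|\dot v|^2
 +r^{-\al}\nabla^2U_{|\elli}(s)(v,v)+r^2\nabla^2W(v,v)\Big)\,dt .
\]
It is not exactly $Q$. Inserting
$(s+\eps v)/|s+\eps v|=s+\eps v-\frac12\eps^2|v|^2s+O(\eps^3)$ in the action
and using \eqref{eq:hess}, one finds
\begin{equation}\label{eq:diff}
 \widetilde Q(v)=Q(v)+\int_0^1\big(r^2|\dot s|^2
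 +\langle\nabla W,y\rangle\big)|v|^2\,dt .
\end{equation}
One integration by parts shows that the difference is harmless.

\begin{proposition}
Theorem \ref{th:main} also holds with $\widetilde Q$ in place of $Q$ in
Definition \ref{def:index}.
\end{proposition}

\begin{proof}
Let $P=r^2\dot s=r\dot y-\dot ry$. Then $\dot P=r\ddot y-\ddot ry$, where
$\ddot r=\langle\ddot y,s\rangle+r|\dot s|^2$. Since $r|\dot s|\le|\dot y|$,
Lemma \ref{lem:energy} and \eqref{eq:motion} give a constant $C$ such that,
near $t=1$,
\[
 |P|\le r|\dot y|\le Cr^{1-\al/2},\qquad
 |\dot P|\le2r|\ddot y|+|\dot y|^2\le Cr^{-\al}.
\]
For $f\in C_0^\infty((t_0,1))$ with $t_0$ near $1$, it follows that
\begin{align*}
 \int_0^1r^2|\dot s|^2f^2\,dt
 &=-\int_0^1\big\langle 2f\dot fP+f^2\dot P,\;s-s_0\big\rangle\,dt\\
 &\le2C\sup_{(t_0,1)}|s-s_0|\int_0^1\big(r^2\dot f^2+r^{-\al}f^2\big)\,dt .
\end{align*}
Also $|fJs|\le|f|$ and $\langle\nabla W,y\rangle=o(r^{-\al})$. So
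\eqref{eq:key} and \eqref{eq:diff} yield
\[
 \widetilde Q(fJs)\le(1+\delta)\int_0^1
 \Big(r^2\dot f^2-\frac{\nu-\delta}{1+\delta}\,r^{-\al}f^2\Big)\,dt ,
\]
where $\delta>0$ is independent of $f$ and tends to $0$ as $t_0\to1$. Fix
$t_0$ so that $\frac{\nu-\delta}{1+\delta}>\frac{(2-\al)^2}{8}U(s_0)$. Lemma
\ref{lem:scalar} again provides infinitely many negative directions with
disjoint supports.
\end{proof}

\begin{remark}
The proofs use only the homogeneity of $U$, its positivity and smoothness
near $s_0$, the properties \eqref{eq:motion}, the integrability of $\dot y$,
and the limits $r\to0$ and $s\to s_0$. They therefore apply unchanged to any
perturbation $W$ satisfying \eqref{eq:motion}, and also when the positions in
the cluster are measured from the collision point rather than from $c(t)$.
\end{remark}

\section{An application of Theorem \ref{th:main}}

The maps $e^{\theta J}$ rotate configuration space, and in general they
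change the shape of the cluster. We illustrate this on the first example of
\cite[Section 5]{BS}. Let $\bk$ consist of three unit masses, let
$e_1,e_2\in\R^d$ be orthonormal, and take
\[
 s_0=\tfrac1{\sqrt2}(-e_1,0,e_1),\qquad
 \xi=\tfrac1{\sqrt6}(e_2,-2e_2,e_2).
\]
The rotation in the plane of $s_0$ and $\xi$ bends the collinear
configuration into an isosceles triangle. We have
$U(s_0)=2^{1+\al/2}+2^{-\al/2}$ and $\nabla^2U(s_0)(\xi,\xi)=-6\al\,2^{\al/2}$.
By \eqref{eq:hess}, condition \eqref{eq:BS} holds whenever
\[
 \frac{6\cdot2^\al}{2^{\al+1}+1}>\frac{(2+\al)^2}{8\al},
\]
which is the inequality found in \cite{BS}. For $\al=1$ it reads
$12/5>9/8$. Thus a Newtonian one-collision solution in which such a triple
is asymptotic to $s_0$ has infinite collision Morse index, whatever the other
bodies do.

\end{document}
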